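\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{point}[theorem]{}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathbf K}
\newcommand{\Spaces}{\mathit{Spaces}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\mor}{\operatorname{mor}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\da}{\mathbin{\downarrow}}

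\title{Contractions and Mapping Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chach\'olski and Scherer proved that, in a category with a model
approximation, the homotopy colimit of a constant diagram is a homotopy
invariant functor of the indexing space, with the mapping space as right
adjoint. We give a short proof, which constructs homotopy colimits on the
way. Their existence and their invariance both follow from one formal
lemma about a zigzag of two natural transformations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a category with all limits and colimits, together with a class
$W$ of weak equivalences which contains the isomorphisms and has the
``2 out of 3'' property. How should a simplicial set $K$ act on an object
$X$ of $\C$? Chach\'olski and Scherer \cite{CS2} take the homotopy colimit
of the constant diagram $cX$ over the simplex category $\K$ of $K$:
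\[
\otimes_l:\Spaces\times\C\to\Ho(\C),\qquad \K\otimes_l X:=\hocolim_{\K}cX .
\]
They then obtain mapping spaces as right adjoints of this action. Their
hypothesis on $\C$, which comes from \cite{CS1}, is the following.

\begin{definition}\label{def approx}
A \emph{left model approximation} of $(\C,W)$ is a pair of functors
$l:\M\rightleftarrows\C:r$ such that:
\begin{enumerate}
\item[(A1)] $\M$ is a model category and $l$ is left adjoint to $r$;
\item[(A2)] $r$ preserves weak equivalences;
\item[(A3)] $l$ preserves weak equivalences between cofibrant objects;
\item[(A4)] the adjoint $lP\to A$ of a weak equivalence $P\to rA$ with $P$
cofibrant is a weak equivalence.
\end{enumerate}
A \emph{right model approximation} of $\C$ is the opposite of a left model
approximation of $\C^{op}$.
\end{definition}

The purpose of this paper is to give a short proof of the main theorem of
\cite{CS2}.

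\begin{maintheorem}
If $(\C,W)$ has a left model approximation, then $\otimes_l$ factors
through $\Ho(\Spaces)\times\Ho(\C)$, and for every object $X$ the functor
$-\otimes_l X:\Ho(\Spaces)\to\Ho(\C)$ has a right adjoint $\map(X,-)$.

If $(\C,W)$ also has a right model approximation, then for every space $K$
the functor $\K\otimes_l-:\Ho(\C)\to\Ho(\C)$ is left adjoint to
$Y\mapsto\holim_{\K}cY$.
\end{maintheorem}

There are two difficulties: the derived functors in the statement have to
exist, and $\otimes_l$ has to respect weak equivalences of spaces. The
proof in \cite{CS2} rests on the theory of bounded diagrams developed in
\cite{CS1}, including its cofinality and Fubini theorems, and on a
simplicial structure for such diagrams. The shortest other route we know
goes through the frames of Dwyer and Kan \cite{DK}, see
\cite[Chapter~5]{Ho} and \cite[Chapters~16 and~19]{Hi}. It needs the Reedy
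model structures on cosimplicial objects and on diagrams indexed by $\K$,
and a cellular analysis of horn inclusions. For the second half of the
theorem it also needs homotopy limits over $\K$, which are taken from a
general existence theorem such as those of \cite{CS1,Ci1,DHKS,RB}. One can
also pass to $\infty$-categories, at the price of comparing their colimits
with homotopy colimits \cite[Section~7.9]{Ci2}.

We remove both difficulties with a single observation,
Lemma~\ref{lem contraction}, whose proof consists of two naturality
squares. Applied to chains in a category with a terminal object, it shows
that homotopy colimits exist. Applied to the simplices of a horn, it gives
homotopy invariance. It thus takes the place of both the cofinality
arguments and the analysis of horns. The only model structure on diagrams
that we use is the elementary one for direct categories, so matching
objects never occur. Beyond it we quote only the basic facts listed in
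\ref{pt spaces} and \ref{pt model}. No result of \cite{CS1} or \cite{CS2}
is assumed, and factorizations need not be functorial.

Several ingredients are known. Resolving a diagram over the chains of its
indexing category goes back to Anderson \cite{An}. The direct category
$DI$ used here is that of R\u adulescu-Banu \cite[Section~9.5]{RB}, who
builds on work of Cisinski, and of Szumi\l o \cite{Sz}.
Theorem~\ref{thm approx} is the analogue for $DI$ of
\cite[Theorem~11.3]{CS1}; see also \cite[Lemma~3.9]{Sz} for a related
statement. Our two contractions are forms of the usual cone construction,
and the fact that natural transformations act trivially on constant
diagrams is familiar from the theory of derivators \cite{He,Ci1}. Obtaining
mapping spaces from a left Quillen functor on $\Spaces$ is common to
\cite{Ho} and \cite{CS2}. What we add is the reduction of the whole theorem
to Lemma~\ref{lem contraction}.

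The paper is organized as follows. Section~\ref{sec notation} fixes
notation, and Section~\ref{sec approx} derives the formal properties of
model approximations. Section~\ref{sec contractions} contains the key lemma
and the two examples to which it is applied. These give homotopy colimits
in Section~\ref{sec hocolim} and mapping spaces in Section~\ref{sec map}.
The second half of the theorem follows by duality in
Section~\ref{sec duality}.

\section{Notation and set up}\label{sec notation}

\begin{point}\label{pt ho}
We write $\pi:\C\to\Ho(\C)$ for the localization at $W$, and $[X,Y]$ for
the morphisms in a homotopy category. (The homotopy categories that we need
are locally small by Lemma~\ref{lem approx}(2) and
Theorem~\ref{thm approx}.) Weak equivalences in $\Fun(I,\C)$ are defined
objectwise. Functors preserving weak equivalences, and natural
transformations between them, pass to homotopy categories. For $f:J\to I$,
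restriction along $f$ is denoted by $f^*$ and its left adjoint by $f^k$, so
that $(f^kF)(i)=\colim_{f\da i}F$.
\end{point}

\begin{point}\label{pt derived}
A \emph{left derived functor} of $G:\C\to\E$ is a functor $G'$ inverting
weak equivalences, with a natural transformation $G'\to G$ which is
terminal among those from such functors. By definition, $\hocolim_I$ is the
left derived functor of $\pi\colim_I:\Fun(I,\C)\to\Ho(\C)$, and $\holim_I$
is the dual notion. For $f:J\to I$, terminality gives a unique natural
transformation $\hocolim_Jf^*\to\hocolim_I$ lying over
$\colim_Jf^*\to\colim_I$. We call it \emph{canonical}. It is what makes
$\K\otimes_lX$ a functor of $K$.
\end{point}

\begin{point}\label{pt spaces}
A space is a simplicial set. The simplex category $\K$ of a space $K$ has
the maps $\Delta[m]\to K$ as objects and the commutative triangles as
morphisms. For $n\geq1$ and $0\leq k\leq n$, the horn
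$\Delta[n,k]\subset\Delta[n]$ consists of the monotone maps $[m]\to[n]$
whose image misses some element different from $k$. We use the standard
model structure on $\Spaces$ \cite[II.3]{Q}: the cofibrations are the
inclusions, and the fibrations are the maps with the right lifting property
for horn inclusions.
\end{point}

\begin{point}\label{pt model}
Model categories have all limits and colimits. We use the following facts
about a model category $\M$, see \cite[Chapter~I]{Q} and
\cite[Sections~5, 6 and~9]{DS}.
\begin{enumerate}
\item[(a)] A morphism is a weak equivalence if and only if it is invertible
in $\Ho(\M)$. This category is locally small, and equivalent to the
localization of the full subcategory of cofibrant objects.
\item[(b)] A functor $G:\M\to\E$ inverting weak equivalences between
cofibrant objects has a left derived functor $LG$. We can arrange that
$LG\to G$ is the identity on cofibrant objects.
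\item[(c)] A left Quillen functor preserves weak equivalences between
cofibrant objects, and the total derived functors of a Quillen pair are
adjoint.
\item[(d)] Let $B$ be a \emph{direct} category: its objects have degrees in
$\mathbb N$, and non-identity morphisms raise the degree. Then
$\Fun(B,\M)$ is a model category with objectwise weak equivalences and
fibrations. A diagram $P$ is cofibrant if and only if
$\partial P(b)\to P(b)$ is a cofibration for all $b$, where $\partial P(b)$
is the colimit of $P$ over the non-identity morphisms to $b$.
\end{enumerate}
For (d) see \cite[Theorem~5.1.3]{Ho}; the proof, an induction on the
degree, does not need functorial factorizations. Since $c$ preserves
fibrations and weak equivalences, $\colim_B$ is a left Quillen functor.
\end{point}

\begin{point}\label{pt chains}
For a small category $I$, the objects of $DI$ are the \emph{chains}
$\sigma=(i_0\to\cdots\to i_n)$, that is, the functors $[n]\to I$ with
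$n\geq 0$. Identities are allowed in a chain. A morphism $\tau\to\sigma$ is
an injective monotone map $\theta$ with $\tau=\sigma\theta$. The category
$DI$ is direct, $\sigma$ having degree $n$. Taking the last vertex defines
a functor $\epsilon:DI\to I$. A chain together with a morphism from its
last vertex to $i$ is the same thing as a chain in $I\da i$. Hence
$\epsilon\da i=D(I\da i)$ and
\begin{equation}\label{eq kan}
(\epsilon^kP)(i)=\colim_{D(I\da i)}P .
\end{equation}
A functor $J\to I$ induces a functor $DJ\to DI$. We write $P_J$ for the
restriction of a diagram $P$ along it, and omit the subscript in colimits.
\end{point}

\begin{lemma}\label{lem cofibrant}
Let $f:J\to I$ be a functor and let $P\in\Fun(DI,\M)$ be cofibrant. Then
$P_J$ is cofibrant. If $f$ is the inclusion of a subcategory, then
$\colim_{DJ}P\to\colim_{DI}P$ is a cofibration.
\end{lemma}

\begin{proof}
For a chain $\sigma$ of degree $n$, the colimit $\partial P(\sigma)$ is
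indexed by the proper non-empty subsets of $[n]$. Thus
$\partial P_J(\sigma)\to P_J(\sigma)$ is the morphism
$\partial P(f\sigma)\to P(f\sigma)$, which proves the first claim.

For the second, a lifting problem against an acyclic fibration $Y\to Y'$
consists of a cocone $P\to cY'$ and a lift of it to $Y$ over $DJ$. Subchains
of chains in $J$ lie in $J$, so we can extend this lift to the other chains
by induction on the degree. At $\sigma$, the earlier choices give a
morphism $\partial P(\sigma)\to Y$, which extends over $Y'$ along the
cofibration $\partial P(\sigma)\to P(\sigma)$.
\end{proof}

\section{Model approximations}\label{sec approx}

What does a model approximation say about $\Ho(\C)$? The answer is formal,
and is known from \cite[Propositions~5.5 and~5.9]{CS1} and
\cite[Lemma~6.8]{CS2}. We include a proof. The unit of $l\dashv r$ is
denoted by $\eta$, and the adjoint of $f:P\to rA$ by $f^\flat:lP\to A$.

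\begin{lemma}\label{lem approx}
Let $l:\M\rightleftarrows\C:r$ satisfy \textup{(A1)--(A3)}.
\begin{enumerate}
\item For cofibrant $P$, the map $[lP,A]\to[P,rA]$,
$u\mapsto r(u)\eta_P$, is a bijection.
\end{enumerate}
If \textup{(A4)} holds as well, then:
\begin{enumerate}
\setcounter{enumi}{1}
\item The functor $r:\Ho(\C)\to\Ho(\M)$ is fully faithful.
\item If $G:\C\to\E$ is a functor such that $Gl$ inverts weak equivalences
between cofibrant objects, then $L(Gl)r$ is a left derived functor of $G$.
At $A$ it is given by $G(f^\flat):GlP\to GA$, for any cofibrant replacement
$f:P\to rA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G$ as in (3), put $G'=L(Gl)r$ and let $\delta_A$ be the composite
$G'A\to GlrA\to GA$. By naturality, every $f:P\to rA$ with $P$ cofibrant
satisfies
\begin{equation}\label{eq delta}
\delta_A\circ L(Gl)(f)=G(f^\flat).
\end{equation}

First take $G=\pi$ and write $\bar l=L(\pi l)$, so that
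$\delta:\bar lr\to\id$. By \ref{pt model}(a), the units $\eta_P$ of
cofibrant objects extend to a natural transformation
$\bar\eta:\id\to r\bar l$ on $\Ho(\M)$. Equation \eqref{eq delta} for
$f=\eta_P$ is one triangle identity. If $f:P\to rA$ is a cofibrant
replacement, then
\[
r(\delta_A)\bar\eta_{rA}f=r(\delta_A\bar l(f))\eta_P=r(f^\flat)\eta_P=f,
\]
which gives the other. Hence $\bar l$ is left adjoint to $r$, proving (1).
Under (A4), equation \eqref{eq delta} shows that the counit $\delta$ is
invertible, proving (2).

Now let $G$ be as in (3). For each $A$ choose an acyclic fibration
$f:P\to rA$ with $P$ cofibrant, and put $QA=lP$ and $q_A=f^\flat:QA\to A$.
Then $q_A$ is a weak equivalence, hence so is $\eta_P$, because
$r(q_A)\eta_P=f$. By \eqref{eq delta} for $\eta_P$, the morphism
$\delta_{QA}$ is invertible. Let $\theta:H\to G$ be a natural
transformation, where $H$ inverts weak equivalences. A natural
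transformation $\psi:H\to G'$ with $\delta\psi=\theta$ must be given by
\[
\psi_A=G'(q_A)\,\delta_{QA}^{-1}\,\theta_{QA}\,H(q_A)^{-1}.
\]
Conversely, this formula satisfies $\delta_A\psi_A=\theta_A$. It is natural
in $A$ since, by the lifting axiom, every morphism $A\to A'$ is covered by
a morphism $QA\to QA'$. The description of $G'A$ follows from
\eqref{eq delta}.
\end{proof}

Call a cocone $\gamma:F\to cZ$ in $\Fun(I,\C)$ \emph{homotopy universal}
if, for every $Y$, the map $[Z,Y]\to[F,cY]$, $u\mapsto c(u)\gamma$, is a
bijection.

\begin{corollary}\label{cor universal}
If $P\in\Fun(DI,\M)$ is cofibrant and $\gamma:P\to cZ$ is homotopy
universal, then $\colim_{DI}P\to Z$ is a weak equivalence.
\end{corollary}

\begin{proof}
Lemma~\ref{lem approx}(1), applied to $\colim_{DI}\dashv c$, identifies
$u\mapsto c(u)\gamma$ with the map $[Z,Y]\to[\colim_{DI}P,Y]$. Now use the
Yoneda lemma and \ref{pt model}(a).
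\end{proof}

\section{Contractions}\label{sec contractions}

How can one recognize a homotopy universal cocone? The following criterion
holds in any category with weak equivalences.

\begin{definition}
A \emph{contraction} of a small category $I$ consists of a functor
$T:I\to I$, an object $v$, and morphisms
\[
i\xrightarrow{\ \alpha_i\ }Ti\xleftarrow{\ \beta_i\ }v
\]
natural in $i$.
\end{definition}

\begin{lemma}\label{lem contraction}
Let $I$ have a contraction, and let $\gamma:F\to cZ$ be a cocone in
$\Fun(I,\C)$. If $\gamma_v$ and all the $\gamma_{Ti}$ are weak
equivalences, then $\gamma$ is homotopy universal.
\end{lemma}

\begin{proof}
The contraction induces natural transformations
$F\to FT\leftarrow cF(v)$ between endofunctors of $\Fun(I,\C)$ that
preserve weak equivalences. On a constant diagram they are identities.
Hence every $\phi\in[F,cY]$ fits into a commutative diagram in
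$\Ho(\Fun(I,\C))$:
\[
\begin{CD}
F @>{F\alpha}>> FT @<{F\beta}<< cF(v)\\
@V{\phi}VV @VV{T^*\phi}V @VV{c(\phi_v)}V\\
cY @= cY @= cY
\end{CD}
\]
Since $\gamma_{Ti}F(\beta_i)=\gamma_v$, the morphism $F\beta$ is a weak
equivalence. Thus $\phi$ is determined by $\phi_v$, that is, the second map
in
\[
[Z,Y]\longrightarrow[F,cY]\longrightarrow[F(v),Y]
\]
is injective. The composite is $u\mapsto u\gamma_v$, which is a bijection.
Therefore both maps are bijections.
\end{proof}

We need two examples. In both, $T$ adds one vertex to a simplex, $\alpha$
is the inclusion of the old vertices, and $\beta$ is the inclusion of the
new one. On morphisms, $T$ acts as before on the old vertices and sends the
new vertex to the new vertex, so $\alpha$ and $\beta$ are natural.

\begin{example}\label{ex terminal}
If $J$ has a terminal object $t$, then $DJ$ has a contraction with $v=(t)$
and
\[
T(j_0\to\cdots\to j_n)=(j_0\to\cdots\to j_n\to t).
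\]
\end{example}

\begin{example}\label{ex horn}
Let $K$ be $\Delta[n]$ or $\Delta[n,k]$. Then $\K$ has a contraction with
$v$ the vertex $k$. A simplex $\sigma$ of $K$ is a non-decreasing sequence
in $[n]$, and $T\sigma$ is obtained by inserting one more entry $k$
immediately after the entries that are at most $k$ (at the front if there
are none). A morphism of simplices preserves the values of entries, and the
value of an old entry decides on which side of the new entry it lies. So
$T$ sends morphisms to monotone maps. The horn is preserved because the
only value added is $k$.
\end{example}

\section{Homotopy colimits}\label{sec hocolim}

From now on $l:\M\rightleftarrows\C:r$ is a left model approximation. The
first example shows that diagram categories inherit one.

\begin{theorem}\label{thm approx}
For every small category $I$, the functors
\[
l\epsilon^k:\Fun(DI,\M)\rightleftarrows\Fun(I,\C):\epsilon^*r
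\]
form a left model approximation.
\end{theorem}

\begin{proof}
Conditions (A1) and (A2) are clear. Condition (A3) follows from
\eqref{eq kan}: restriction to $D(I\da i)$, the colimit over $D(I\da i)$,
and $l$ all preserve weak equivalences between cofibrant objects, and the
first two preserve cofibrant objects.

For (A4), let $P\to\epsilon^*rF$ be a weak equivalence with $P$ cofibrant.
Fix $i\in I$ and put $J=I\da i$, with terminal object $t=\id_i$. The
composites
\[
\gamma_\sigma:P_J(\sigma)\xrightarrow{\ \sim\ }rF(i_n)\longrightarrow rF(i),
\qquad \sigma=(i_0\to\cdots\to i_n)\text{ over }i,
\]
form a cocone on $P_J$, and $\gamma_\sigma$ is a weak equivalence whenever
$\sigma$ ends in $t$. By Example~\ref{ex terminal} and
Lemma~\ref{lem contraction}, this cocone is homotopy universal. By
Corollary~\ref{cor universal}, the morphism $\colim_{DJ}P\to rF(i)$ is a
weak equivalence. Its source is cofibrant, so its adjoint is a weak
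equivalence too. This adjoint is the component at $i$ of
$l\epsilon^kP\to F$.
\end{proof}

\begin{corollary}\label{cor hocolim}
Let $f:J\to I$ be a functor of small categories, let $F\in\Fun(I,\C)$, and
let $P\to\epsilon^*rF$ be a cofibrant replacement.
\begin{enumerate}
\item The functor $\hocolim_I$ exists, and
$\hocolim_IF\cong l\colim_{DI}P$. The canonical morphism
$\hocolim_Jf^*F\to\hocolim_IF$ is $l\colim_{DJ}P\to l\colim_{DI}P$.
\item There is a bijection $[\hocolim_IF,Y]\cong[F,cY]$, natural in $F$ and
$Y$. Under it, composition with the canonical morphism corresponds to
$f^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\colim_Il\epsilon^k\cong l\colim_{DI}$ preserves weak equivalences
between cofibrant objects, the formula for $\hocolim_I$ is
Lemma~\ref{lem approx}(3) for the approximation of
Theorem~\ref{thm approx}. By Lemma~\ref{lem cofibrant}, $P_J$ is a
cofibrant replacement of $\epsilon^*rf^*F$. The morphism
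$l\colim_{DJ}P\to l\colim_{DI}P$ is natural in $P$, so it defines a natural
transformation $\hocolim_Jf^*\to\hocolim_I$. It lies over
$\colim_Jf^*F\to\colim_IF$, because the structure morphisms on both sides
are induced by the same morphisms $lP(\sigma)\to F(\epsilon\sigma)$. By
uniqueness it is the canonical one.

For (2), use Lemma~\ref{lem approx}(1) twice, then the weak equivalence
$P\to\epsilon^*rF$, and then Lemma~\ref{lem approx}(2):
\[
[l\colim_{DI}P,Y]\cong[\colim_{DI}P,rY]\cong[P,crY]
\cong[\epsilon^*rF,\epsilon^*rcY]\cong[F,cY].
\]
Each bijection is natural and commutes with restriction along $f$.
\end{proof}

\section{Mapping spaces}\label{sec map}

A single resolution of $X$ computes $\K\otimes_lX$ for all $K$ at once. Let
$\ast$ be the terminal category, put $Z=rX$, and choose a cofibrant
replacement $R\to cZ$ in $\Fun(D{\ast},\M)$. By Lemma~\ref{lem cofibrant},
its restriction $R_{\K}$ is a cofibrant replacement of $cZ$ in
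$\Fun(D\K,\M)$. Define
\[
\Phi:\Spaces\to\M,\qquad \Phi(K)=\colim_{D\K}R .
\]
Corollary~\ref{cor hocolim}(1) gives an isomorphism, natural in $K$:
\begin{equation}\label{eq tensor}
\K\otimes_lX\cong l\Phi(K).
\end{equation}

\begin{proposition}\label{prop quillen}
The functor $\Phi$ is a left Quillen functor. Its right adjoint sends $Y$
to the space $SY$ with $(SY)_m=\mor_{\M}(\Phi(\Delta[m]),Y)$.
\end{proposition}

\begin{proof}
For $\sigma:\Delta[m]\to K$, the category $\K\da\sigma$ is the simplex
category of $\Delta[m]$. So \eqref{eq kan} gives
\[
\Phi(K)=\colim_{\K}\epsilon^kR_{\K}
=\colim_{(\Delta[m]\to K)\in\K}\Phi(\Delta[m]),
\]
and hence $\mor(\Phi(K),Y)=\mor(K,SY)$. By Lemma~\ref{lem cofibrant},
$\Phi$ sends inclusions to cofibrations.

Let $K$ be $\Delta[n]$ or $\Delta[n,k]$, and consider the maps
\[
[Z,Y]\xrightarrow{\ c\ }[cZ,cY]_{\K}\xrightarrow{\ \epsilon^*\ }
[cZ,cY]_{D\K}\longrightarrow[R_{\K},cY]_{D\K},
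\]
where the subscripts indicate the indexing category. The first is a
bijection by Example~\ref{ex horn} and Lemma~\ref{lem contraction}, applied
to the identity of $cZ$. The second is a bijection by
Lemma~\ref{lem approx}(2) and Theorem~\ref{thm approx}, applied to the
approximation of $\M$ by itself. The third is induced by a weak
equivalence. Thus $R_{\K}\to cZ$ is homotopy universal, and
$\Phi(K)\to Z$ is a weak equivalence by Corollary~\ref{cor universal}.

By ``2 out of 3'', the cofibration $\Phi(\Delta[n,k])\to\Phi(\Delta[n])$ is
acyclic. By adjunction, $S$ preserves fibrations and acyclic fibrations.
\end{proof}

\begin{proof}[Proof of the first half of the Theorem]
All spaces are cofibrant. By Proposition~\ref{prop quillen},
\ref{pt model}(c) and (A3), the functor $l\Phi$ preserves weak
equivalences. So $\otimes_l$ inverts weak equivalences in $K$, by
\eqref{eq tensor}. It inverts those in $X$ by the definition of
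$\hocolim$. It therefore factors through $\Ho(\Spaces)\times\Ho(\C)$.

Let $\map(X,-)$ be the composite of $r:\Ho(\C)\to\Ho(\M)$ with the total
right derived functor of $S$. Thus $\map(X,Y)$ is the Kan complex $SY'$,
where $Y'$ is a fibrant replacement of $rY$. Lemma~\ref{lem approx}(1) and
\ref{pt model}(c) give bijections, natural in $K$ and $Y$:
\[
[\K\otimes_lX,Y]\cong[l\Phi(K),Y]\cong[\Phi(K),rY]\cong[K,\map(X,Y)].
\qedhere
\]
\end{proof}

As a right adjoint, $\map(X,-)$ is independent of all the choices made. In
particular it is isomorphic to the functor constructed in
\cite[Section~9]{CS2}.

\section{Duality}\label{sec duality}

Suppose now that $\C$ also has a right model approximation.

\begin{proof}[Proof of the second half of the Theorem]
We have $\Fun(I,\C)^{op}=\Fun(I^{op},\C^{op})$, and this identifies
$\lim_I$ with $\colim_{I^{op}}$. Corollary~\ref{cor hocolim} for $\C^{op}$
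and $I^{op}$ therefore says that $\holim_I$ exists and that
$[cX,F]\cong[X,\holim_IF]$, naturally in $X$ and $F$. Together with
Corollary~\ref{cor hocolim} for $\C$, this gives bijections, natural in $X$
and $Y$:
\[
[\K\otimes_lX,Y]\cong[cX,cY]_{\K}\cong[X,\holim_{\K}cY].
\qedhere
\]
\end{proof}

By the last assertion of Corollary~\ref{cor hocolim}(2) and its dual, these
bijections are also natural in $K$. Hence $\map(X,Y)$ represents the
functor $K\mapsto[X,\holim_{\K}cY]$ on $\Ho(\Spaces)$ as well: homotopy
colimits and homotopy limits define the same mapping spaces.

\end{document}
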